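\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Uniqueness of the gravitating\\[2mm] Yang--Mills instanton}

\vspace{1cm}
{\bf Abstract}
\end{center}

\begin{quotation}
We classify the static, asymptotically flat solutions with electric Abelian
fields and magnetic Yang--Mills fields of the ST$[2,n]$ models of
$\mathcal{N}=1,d=5$ supergravity, for any compact gauge group. Neither
supersymmetry nor any spatial symmetry is assumed, and any number of degenerate
and non-degenerate horizons is allowed. There are only two families: the Abelian
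non-extremal 3-charge black hole, and extremal black holes superposed with an
arbitrary instanton on flat $\mathbb{R}^4$. Thus, a static non-extremal black
hole cannot carry an instanton, every static soliton is supersymmetric, and the
global instanton of Cano, Ort\'{\i}n and Ram\'{\i}rez is the only SU$(2)$ soliton
of unit charge. We also prove a sharp hoop inequality for all these solitons: the
Hawking-type mass of any closed hypersurface is less than $5/9$ of the mass of
the Schwarzschild--Tangherlini black hole of the same area.
\end{quotation}

\section*{Introduction}

Black-hole uniqueness theorems tell us when a list of known solutions is
complete. They are rarely available in the presence of non-Abelian gauge fields,
and for a good reason: 4-dimensional Einstein--Yang--Mills (EYM) theory has
infinite towers of static solitons and hairy black holes \cite{VG}. In five
dimensions the answer depends on the couplings. Pure EYM theory has no
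spherically symmetric solitons of finite mass \cite{OM}, whereas a non-Abelian
Chern--Simons term gives rise to non-extremal black holes with non-Abelian hair,
which have been found numerically \cite{BRT}.

In supergravity the couplings are fixed, and supersymmetry provides exact
solutions. Yang--Mills instantons become regular gravitating objects in the
heterotic gauge 5-brane \cite{Strominger} and in the 5-dimensional solitons of
Ref.~\cite{GKLTT}. The supersymmetric solutions of gauged $\mathcal{N}=1,d=5$
supergravity were characterized in Ref.~\cite{BO}. Those built on general
multi-instantons were constructed in Ref.~\cite{KimLee}, black holes with
instanton hair in Refs.~\cite{MOR,CMOR}, and rotating, dyonic solutions in
Refs.~\cite{ETZ,KimLee,OR}. Cano, Ort\'{\i}n and Ram\'{\i}rez \cite{COR} isolated
the non-Abelian constituent of these black holes: a static, spherical,
horizonless \textit{global instanton} whose gauge field is the BPST instanton.
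They observed, by plotting an approximate mass function, that its compactness
stays below $5/9$ of that of a black hole, and they asked whether it can be added
to a non-extremal black hole.

Supersymmetric methods cannot answer that question. Nor can they decide whether
there are other solitons, built on the non-self-dual Yang--Mills fields that
exist on $\mathbb{R}^4$ \cite{SSU} or on a space with non-trivial topology. The
natural tool is the method of Bunting and Masood-ul-Alam \cite{BM}, who apply the
positive mass theorem to a conformally rescaled double of the static slice. It
has been extended to Maxwell and dilaton fields \cite{MuA,Simon}, to degenerate
horizons \cite{CT} and to higher dimensions \cite{GIS}. The closest results to
ours are those of Kunduri and Lucietti \cite{KL}, who excluded magnetic fields in
higher-dimensional Einstein--Maxwell theory, and of Lucietti \cite{Lucietti}, who
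treated the extremal case of that theory by a separate argument. Ref.~\cite{KL}
points out that a Chern--Simons term will in general spoil the positivity on
which the method rests.

In this paper we show that, for the Yang--Mills fields of the ST$[2,n]$ models,
the supergravity Chern--Simons coupling preserves that positivity, and does so
marginally: the only magnetic fields that escape the no-go argument are the
instantons. The bounds on the electrostatic potentials and the basic conformal
factors that we use are modelled on those of Refs.~\cite{MuA,GIS,KL}, and the
idea of averaging several conformal factors goes back to Refs.~\cite{MuA,Simon}.
What is new is the curvature identity (\ref{eq:identity}) for a one-parameter
family of conformal metrics, and a limit in that parameter which treats solitons,
extremal black holes and non-extremal black holes at once.

Section~\ref{sec:static} contains the classification. In Section~\ref{sec:hoop}
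we prove the hoop inequality for all the solitons and for hypersurfaces of any
shape. The theory and the more technical steps are described in the appendices.

\section{The static solutions}
\label{sec:static}

The theory is reviewed in Appendix~\ref{app:theory}. Besides the metric, it
contains three Abelian vectors $A_i$ ($i=0,1,2$), three positive scalars with
$X_0X_1X_2=1$, a connection with curvature $\F$ for a compact group $G$, and an
adjoint scalar $\ell$. For $G=\mathrm{SU}(2)$ it is the ST$[2,6]$ model of
Ref.~\cite{COR}. Throughout this paper \textit{static} means of the form
\begin{equation}
\label{eq:ansatz}
ds^2=-N^2dt^2+g\,,\qquad A_i=a_i\,dt\,,\qquad \ell=0\,,
\end{equation}
where the metric $g$, the functions $N,a_i,X_i$ and the Yang--Mills connection
live on a 4-manifold $\Sigma$. These are the time-independent configurations
fixed by a time-reflection symmetry of the action, and they include all the
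solutions of Ref.~\cite{COR}.

It is convenient to use the variables
\begin{equation}
\gamma\equiv Ng\,,\qquad y_i\equiv NX_i\,,\qquad
u_i\equiv y_i+a_i\,,\qquad v_i\equiv y_i-a_i\,.
\end{equation}
Let $\F^{\pm}$ be the self-dual and anti-self-dual parts of $\F$. With all norms
and Laplacians taken with respect to $\gamma$, the field equations are
\begin{align}
\Delta u_i&=\frac{|du_i|^2}{y_i}+\delta_{i0}\,y_0^2|\F^-|^2\,,\qquad
\Delta v_i=\frac{|dv_i|^2}{y_i}+\delta_{i0}\,y_0^2|\F^+|^2\,,
\label{eq:uv}\\
\Ric(\gamma)_{mn}&=\sum_i\frac{\partial_{(m}u_i\,\partial_{n)}v_i}{2y_i^2}
+\frac{y_0}{2}\Big(\langle\F_{mk},\F_n{}^k\rangle-\tfrac12\gamma_{mn}|\F|^2\Big)\,,
\label{eq:Einstein}\\
0&=D\big(u_0\F^+-v_0\F^-\big)\,.
\label{eq:YM}
\end{align}

We assume that $\Sigma$ is a connected spin manifold with compact, possibly
empty, boundary, that the fields are smooth up to the boundary, and that $N>0$ in
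the interior. Outside a compact set, $\Sigma$ consists of one asymptotically flat
end $E$ and a finite number, possibly zero, of \textit{throats}. The boundary
conditions are the following.
\begin{enumerate}
\item[(a)] \textit{Infinity.} $E$ is the exterior of a ball in $\mathbb{R}^4$.
For some $\tau>1$, the quantities $g-\delta$, $N-1$, $X_i-1$ and $a_i$ are
$O(r^{-\tau})$, their first and second derivatives are $O(r^{-\tau-1})$ and
$O(r^{-\tau-2})$, and $|\F|=O(r^{-\tau-1})$.
\item[(b)] \textit{Non-degenerate horizons.} On $\partial\Sigma$ we have $N=0$
and $dN\neq0$. The electric fields $|da_i|_g/N$ are bounded near
$\partial\Sigma$.
\item[(c)] \textit{Degenerate horizons.} Each throat is a product
$[0,\infty)_s\times K$, with $K$ closed and connected, on which $g$ is uniformly
equivalent to a product metric, $N\le Ce^{-cs}$ for some $c>0$, and $X_i$ and
$a_i$ are bounded.\footnote{This is the usual cylindrical end of a static
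degenerate horizon with an AdS$_2$ near-horizon factor; see
Refs.~\cite{CT,Lucietti}. We take it as the definition of such a horizon.}
\end{enumerate}
No assumption is made on the signs of the charges of the horizons.

Two families of solutions of this kind are known. The first is the non-extremal
3-charge black hole \cite{HMS}. In isotropic coordinates on
$\{\rho\ge\rho_0\}\subset\mathbb{R}^4$, with $U=\rho_0^2/\rho^2$ and constants
$b_i>0$, it reads
\begin{equation}
\label{eq:I}
\begin{gathered}
g=(P_0P_1P_2)^{1/3}\delta\,,\qquad y_i=\frac{1-U^2}{P_i}\,,\qquad
a_i=\frac{(b_i^{-1}-b_i)U}{P_i}\,,\qquad\F=0\,,\\
P_i=(1+b_iU)(1+U/b_i)\,.
\end{gathered}
\end{equation}
The second lives on $\mathbb{R}^4$ with a finite, possibly empty, set of points
$x_a$ removed. It depends on signs $\epsilon_i=\pm1$, on charges $q_{ia}>0$ and on
a smooth instanton on $\mathbb{R}^4$ with finite action and
$\star\F=\epsilon_0\F$:
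\begin{equation}
\label{eq:II}
\begin{gathered}
g=(Z_0Z_1Z_2)^{1/3}\delta\,,\qquad y_i=Z_i^{-1}\,,\qquad
a_i=\epsilon_i(1-Z_i^{-1})\,,\\
Z_i=1+\sum_a\frac{q_{ia}}{|x-x_a|^2}
+\frac{\delta_{i0}}{8\pi^2}\int\frac{|\F|^2(x')}{|x-x'|^2}\,d^4x'\,.
\end{gathered}
\end{equation}
In both cases $N^3=y_0y_1y_2$. The solutions (\ref{eq:II}) with equal signs are
supersymmetric \cite{BO,KimLee}. With no points removed and the BPST instanton of
size $\kappa$, we recover the global instanton,
\begin{equation}
\label{eq:BPST}
Z_0=1+Q\,\frac{\rho^2+2\kappa^2}{(\rho^2+\kappa^2)^2}\,,\qquad Z_1=Z_2=1\,,\qquad
Q=\frac{2e^{-\phi_\infty}k_\infty^{2/3}}{3g_{\rm YM}^2}\,.
\end{equation}

\begin{theorem}
\label{thm:main}
Every static solution satisfying {\rm(a)--(c)} is given by
Eq.~(\ref{eq:I}) or by Eq.~(\ref{eq:II}). In particular:
\begin{enumerate}
\item If there is a non-degenerate horizon, then it is the only horizon, the
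Yang--Mills field vanishes and the solution is spherically symmetric.
\item If there is no horizon, then $\Sigma=\mathbb{R}^4$, the Yang--Mills field
is an instanton and the solution is supersymmetric.
\item If there are degenerate horizons, then the Yang--Mills field is an
instanton which extends smoothly over the points $x_a$, and the horizon areas
$2\pi^2\sqrt{q_{0a}q_{1a}q_{2a}}$ do not depend on it.
\end{enumerate}
\end{theorem}

For $G=\mathrm{SU}(2)$ the instantons are those given by the ADHM construction
\cite{ADHM}. A static soliton of instanton number $\nu$ therefore has exactly
$|\nu|$ times the mass of the global instanton. For $|\nu|=1$ it \textit{is} the
global instanton, up to diffeomorphisms, gauge transformations and the choice of
$\kappa$. The rest of this section is the proof of the theorem.

\subsection{Bounds on the potentials}

We first record the behavior at a non-degenerate horizon. By (b), the matter
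terms in the 5-dimensional Einstein and scalar equations are bounded near
$\partial\Sigma$. Hence so are $N^{-1}\Hess_gN$ and $N^{-1}g(dN,dX_i)$. In
Gaussian coordinates $g=ds^2+h_s$, with $s\geq 0$ the distance to
$\partial\Sigma$, this and (b) give
\begin{equation}
\label{eq:parity}
\partial_sh_s=0\,,\qquad \partial_sX_i=\partial_sa_i=0\,,\qquad
N=\partial_s^2N=0\,,\qquad\partial_sN>0\qquad\text{at }s=0\,.
\end{equation}

\begin{lemma}
\label{lem:max}
On $\Sigma$ we have $-1<u_i,v_i\le1$. Each of these six functions is either
identically $1$ or everywhere smaller than $1$. If $\partial\Sigma\ne\emptyset$,
all of them are smaller than $1$.
\end{lemma}

\begin{proof}
Let $u$ be any of the six functions. It is bounded and tends to $1$ in $E$.
Eq.~(\ref{eq:uv}) implies $\dv_g(N\nabla u)\ge0$. For $\varepsilon>0$ let
$\eta=\max(u-1-\varepsilon,0)$, which vanishes far out in $E$. Let $\chi$ be a
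cut-off which equals $1$ except in the throats, where it falls to $0$ between
$s=L$ and $s=L+1$. Multiply the inequality by $\chi^2\eta$ and integrate. There is
no boundary term, because $N=0$ on $\partial\Sigma$, and the Cauchy--Schwarz
inequality gives
\[
\int N\chi^2|d\eta|_g^2\,d{\rm vol}_g\le4\int N\eta^2|d\chi|_g^2\,d{\rm vol}_g
\le C'e^{-cL}\,.
\]
Letting $L\to\infty$ we get $\eta=0$, so $u\le1$. By the strong maximum principle,
either $u\equiv1$ or $u<1$ in the interior. On $\partial\Sigma$,
Eq.~(\ref{eq:parity}) gives $\partial_su=X_i\partial_sN>0$, so $u<1$ there and
$u\not\equiv1$. The lower bound follows from $u_i+v_i=2y_i$, which is positive in
the interior and zero on $\partial\Sigma$.
\end{proof}

\subsection{A family of conformal metrics}

For $\lambda\ge1$ or $\lambda<-1$ we define
\begin{equation}
\label{eq:glambda}
g_\lambda\equiv\frac{1}{(|\lambda|+1)^2}
\prod_i\big[(\lambda+u_i)(\lambda+v_i)\big]^{1/3}\,g\,.
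\end{equation}
In the interior, $g_\lambda=\Omega^2\gamma$ with $\Omega=(w_0w_1w_2)^{1/3}$, where
\begin{equation}
w_i^2\equiv\frac{(\lambda+u_i)(\lambda+v_i)}{(|\lambda|+1)^2\,y_i}\,.
\qquad\text{We also set}\qquad
p_i\equiv\frac{\lambda-v_i}{\lambda+u_i}\,,\quad
\bar p_i\equiv\frac{\lambda-u_i}{\lambda+v_i}\,.
\end{equation}
By Lemma~\ref{lem:max}, $p_i,\bar p_i\ge0$. We show in Appendix~\ref{app:identity}
that the field equations imply
\begin{equation}
\label{eq:identity}
\begin{split}
\Omega^2R(g_\lambda)={}&\sum_i\frac{|p_i\,du_i-\bar p_i\,dv_i|^2}{8y_i^2}
+\frac23\sum_{i<j}\Big|d\log\frac{w_i}{w_j}\Big|^2\\
&+\frac{y_0}{2}\big(p_0|\F^-|^2+\bar p_0|\F^+|^2\big)\,,
\end{split}
\end{equation}
and that for $\lambda\geq1$
\begin{equation}
\label{eq:dOmega}
d\log\Omega=-\sum_i\frac{p_i\,du_i+\bar p_i\,dv_i}{12\,y_i}\,.
\end{equation}
Thus, all the $g_\lambda$ have non-negative scalar curvature. In the limit
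$\lambda\to\infty$, Eq.~(\ref{eq:identity}) is the Hamiltonian constraint.

Let us compute their masses in the end $E$, normalized as
$\mathfrak m(g)=\lim\oint(\partial_ng_{mn}-\partial_mg_{nn})\,dS^m$. For a metric
with the decay (a) and integrable scalar curvature, $\mathfrak m$ is a fixed
multiple of $\lim\oint(\Ric-\frac12Rg)_{mn}\,x^m\,dS^n$ \cite{MiaoTam}. By
Eq.~(\ref{eq:Einstein}), $\Ric(\gamma)=O(r^{-2\tau-2})=o(r^{-4})$, so
$\mathfrak m(\gamma)=0$. Therefore
$\mathfrak m(\Omega^2\gamma)=-6\lim\oint\partial_r\log\Omega$. For $g$ itself
$\Omega=N^{-1/2}$, while for $g_\lambda$ Eq.~(\ref{eq:dOmega}) gives
\[
d\log\Omega=-\frac12\,\frac{\lambda-1}{\lambda+1}\,d\log N+O(r^{-2\tau-1})\,.
\]
We conclude that
\begin{equation}
\label{eq:mass}
\mathfrak m(g_\lambda)=\frac{\lambda-1}{\lambda+1}\,\mathfrak m(g)\,,\qquad
\lambda\ge1\,.
\end{equation}

The metric $g_1$ has zero mass, but it need not be complete along the throats.
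This is the reason for introducing $\lambda$. If $\partial\Sigma=\emptyset$, let
$\hat\Sigma=\Sigma$. Otherwise, let $\hat\Sigma$ be the double of $\Sigma$ along
its boundary, and extend $g,X_i,a_i$ evenly and $N$ oddly. By
Eq.~(\ref{eq:parity}) these extensions are $C^{2,1}$. For $\lambda>1$, the metric
\begin{equation}
\hat g_\lambda\equiv\frac1{(\lambda+1)^2}
\prod_i\big[(\lambda+y_i)^2-a_i^2\big]^{1/3}g
\end{equation}
equals $g_\lambda$ on the first copy of $\Sigma$ and $g_{-\lambda}$ on the second.
By Lemma~\ref{lem:max} it is uniformly equivalent to $g$. It is therefore a
complete $C^{2,1}$ metric with $R\ge0$ on a spin manifold without boundary, and
its mass in $E$ tends to zero as $\lambda\to1$. In Appendix~\ref{app:flat} we pass
to the limit in Witten's identity and obtain the following.

\begin{lemma}
\label{lem:flat}
The metric $g_1$ on $\Sigma$ is flat and has trivial holonomy.
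\end{lemma}

All the terms in Eq.~(\ref{eq:identity}) must then vanish at $\lambda=1$. Since
$w_i\to1$ at infinity, this means
\begin{equation}
\label{eq:rigid}
\begin{gathered}
(1-v_0)\F^-=(1-u_0)\F^+=0\,,\qquad w_0=w_1=w_2\,,\\
(1-v_i^2)\,du_i=(1-u_i^2)\,dv_i\,.
\end{gathered}
\end{equation}
At $\lambda=1$ we have $w_i^{-2}=1-p_i\bar p_i$. Hence the function $U\ge0$
defined by
\begin{equation}
\label{eq:U}
U^2\equiv\frac{(1-u_i)(1-v_i)}{(1+u_i)(1+v_i)}
\end{equation}
does not depend on $i$, and $\gamma=(1-U^2)g_1$. By Lemma~\ref{lem:max}, either
$U>0$ everywhere or $U\equiv0$.

\subsection{The non-extremal case}

If $U>0$, all the $u_i,v_i$ are smaller than $1$ and Eq.~(\ref{eq:rigid}) gives
$\F=0$. The last equation in (\ref{eq:rigid}) integrates to
\begin{equation}
\frac{1-u_i}{1+u_i}=b_iU\,,\qquad\frac{1-v_i}{1+v_i}=\frac{U}{b_i}\,,
\end{equation}
with constants $b_i>0$. Hence $y_i$ and $a_i$ are the functions of $U$ given in
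Eq.~(\ref{eq:I}), and $g=(P_0P_1P_2)^{1/3}g_1$. In particular $U\le1$, with
equality exactly on $\partial\Sigma$, and $g_1$ is uniformly equivalent to $g$. It
remains to determine $U$ and $\Sigma$.

Eq.~(\ref{eq:Einstein}) now reads $\Ric(\gamma)=6(1-U^2)^{-2}dU\otimes dU$. On the
other hand, $\gamma=\Theta^{-2}g_1$ with $\Theta=(1-U^2)^{-1/2}$ and $g_1$ flat.
Using $g_1$ for all derivatives and norms in the rest of this subsection,
\[
\Ric(\gamma)=2\Theta^{-1}\Hess\Theta
+\big(\Theta^{-1}\Delta\Theta-3\Theta^{-2}|d\Theta|^2\big)g_1\,.
\]
Equating the two expressions, we find
\begin{equation}
2U\Hess U-4\,dU\otimes dU+\big(U\Delta U+|dU|^2\big)g_1=0\,.
\end{equation}
The trace gives $\Delta U=0$, and then $W=1/U$ satisfies
$\Hess W=\frac{|dW|^2}{2W}\,g_1$. This implies $d(|dW|^2/W)=0$. Since $W\to\infty$
in $E$, the constant $|dW|^2/W$ is positive, and we call it $4/\rho_0^2$. The
function $\rho=\rho_0\sqrt W$ then obeys
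\begin{equation}
|d\rho|=1\,,\qquad\Hess\rho^2=2g_1\,,\qquad\rho\ge\rho_0\,.
\end{equation}

By completeness, the integral curve of $-\nabla\rho$ through any point continues
until it meets $\partial\Sigma=\{\rho=\rho_0\}$, which it does after a length
$\rho-\rho_0$. So $\partial\Sigma$ is not empty. Along a throat we would have
$y_i\to0$, hence $\rho\to\rho_0$, while the distance to $\partial\Sigma$ diverges.
So there are no throats. The flow identifies $\Sigma$ with
$[\rho_0,\infty)\times\partial\Sigma$ and gives $g_1=d\rho^2+\rho^2h$. The
cross-section is connected because $\Sigma$ is, it has constant curvature $1$
because $g_1$ is flat, and it is simply connected because $E$ is. It is the unit
3-sphere, and we have arrived at Eq.~(\ref{eq:I}).

\subsection{The extremal case}

If $U\equiv0$, then $\gamma=g_1$ is flat. By Lemma~\ref{lem:max},
$\partial\Sigma=\emptyset$ and, for each $i$, either $u_i\equiv1$ or
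$v_i\equiv1$. We set $\epsilon_i=+1$ in the first case and $\epsilon_i=-1$
otherwise. With $Z_i\equiv1/y_i\ge1$ we have $a_i=\epsilon_i(1-Z_i^{-1})$, and
Eqs.~(\ref{eq:uv}) become
\begin{equation}
\label{eq:Z}
\star\F=\epsilon_0\F\,,\qquad\Delta Z_i=-\tfrac12\delta_{i0}|\F|^2\,.
\end{equation}
Eqs.~(\ref{eq:Einstein}) and (\ref{eq:YM}) hold identically. The global structure
is fixed by the next lemma, also proven in Appendix~\ref{app:flat}.

\begin{lemma}
\label{lem:points}
If $U\equiv 0$, then $(\Sigma,\gamma)$ is Euclidean $\mathbb{R}^4$ with one point
$x_a$ removed for each throat.
\end{lemma}

Each $Z_i-1$ is non-negative and superharmonic, so it extends to a superharmonic
function on $\mathbb{R}^4$. As it vanishes at infinity, the Riesz decomposition
theorem \cite{AG} says that it is the Newtonian potential of a locally finite
measure. By Eq.~(\ref{eq:Z}), that measure is $\frac12\delta_{i0}|\F|^2d^4x$ plus
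non-negative point masses at the $x_a$. This gives the expression for $Z_i$ in
Eq.~(\ref{eq:II}) with $q_{ia}\ge0$ and, together with (a), it shows that
$\int|\F|^2<\infty$.

By Uhlenbeck's theorem \cite{Uhlenbeck}, a Yang--Mills field with finite action on
a punctured 4-ball is gauge equivalent to one that is smooth on the whole ball.
Thus the instanton extends over the $x_a$, and the integral in Eq.~(\ref{eq:II})
is bounded. Finally, (c) requires $y_i\to0$ at each $x_a$, so all the $q_{ia}$ are
positive. When there are no throats, $A_1=A_2=0$, the signs
$\epsilon_1,\epsilon_2$ are immaterial and the solution is supersymmetric. This
completes the proof of Theorem~\ref{thm:main}.

\section{The hoop inequality}
\label{sec:hoop}

By Theorem~\ref{thm:main}, the spatial metric of any static soliton is
\begin{equation}
\label{eq:soliton}
g=Z^{1/3}\delta\,,\qquad \Delta Z\le0\,,\qquad Z\to1\ \text{ at infinity,}
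\end{equation}
with $Z=Z_0$ smooth and positive on $\mathbb{R}^4$. We want to know how compact
these objects can be. Let $S$ be a smooth, closed, connected, embedded
hypersurface, with area $2\pi^2R_S^3$ and mean curvature $H_g$ (the sum of the
principal curvatures for the outward normal). We measure the energy enclosed by
$S$ with the Hawking-type mass
\begin{equation}
M(S)\equiv\frac{3\pi R_S^2}{8G_N}\big[1-\mathcal W(S)^2\big]\,,\qquad
\mathcal W(S)\equiv
\left[\frac1{2\pi^2}\int_S\Big|\frac{H_g}{3}\Big|^3dA_g\right]^{1/3}.
\end{equation}
The prefactor is the mass of the Schwarzschild--Tangherlini black hole of radius
$R_S$. On the round spheres of a spherically symmetric solution, $M(S)$ is the
Misner--Sharp mass.\footnote{Ref.~\cite{COR} uses instead the integral of an
approximate energy density over coordinate balls. The two mass functions are
different, although they lead to the same constant.}

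\begin{theorem}
\label{thm:hoop}
For every static soliton and every such $S$, $\mathcal W(S)>2/3$. Equivalently,
\begin{equation}
M(S)<\frac59\,\frac{3\pi R_S^2}{8G_N}\,.
\end{equation}
The constant cannot be lowered, even for the global instanton.
\end{theorem}

\begin{proof}
All the quantities below are Euclidean. Let $H$ and $\mathbf n$ be the mean
curvature and the outward unit normal of $S$, and let $\mathcal D$ be its
exterior. The conformal transformation law of the mean curvature gives
\begin{equation}
\Big|\frac{H_g}{3}\Big|^3dA_g=|\mathcal H|^3dA\,,\qquad
\mathcal H\equiv\frac H3+\frac16\,\partial_{\mathbf n}\log Z\,.
\end{equation}
Let $V$ be the harmonic function on $\mathcal D$ which equals $1$ on $S$ and
vanishes at infinity. Then $0<V\le1$ and $V\sim C/r^2$. Define
\[
f\equiv|\nabla V|\,,\qquad B\equiv\frac{f\,\nabla V}{V}\,,\qquad
\varphi\equiv\frac{f}{2\sqrt V}\,.
\]
On $S$ we have $f>0$, $\nabla V=-f\,\mathbf n$ and $\partial_{\mathbf n}f=-Hf$.

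\textit{Step 1: eliminating $Z$.} Almost everywhere,
\[
|\nabla\varphi|^2-\dv(\varphi^2\nabla\log Z)
=|\nabla\varphi-\varphi\nabla\log Z|^2-\varphi^2\,\frac{\Delta Z}{Z}\,.
\]
The right-hand side is non-negative. It does not vanish identically, because
$\varphi/Z$ is positive on $S$ and tends to zero at infinity. Integrating over
$\mathcal D$,
\begin{equation}
\label{eq:step1}
\int_S\varphi^2\,\partial_{\mathbf n}\log Z>-\int_{\mathcal D}|\nabla\varphi|^2\,.
\end{equation}

\textit{Step 2: two Bochner identities.} This step is a special case of the
monotonicity formulas of Agostiniani and Mazzieri \cite{AM}. The refined Kato
inequality for harmonic functions on $\mathbb{R}^4$,
$|\Hess V|^2\ge\frac43|\nabla f|^2$, implies
\[
\mathcal Q\equiv|\Hess V|^2-4\,\nabla f\cdot B+3|B|^2
\ge\tfrac43\big|\nabla f-\tfrac32B\big|^2
\]
almost everywhere. Since $\dv(f\nabla f)=|\Hess V|^2$,
\[
\dv\Big(\frac{f\nabla f}{V}-\frac32\frac{f^2\nabla V}{V^2}\Big)
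=\frac{\mathcal Q}{V}\,,\qquad
\dv\Big(\frac{f\nabla f}{V^2}-\frac{f^2\nabla V}{V^3}\Big)
=\frac{\mathcal Q}{V^2}\,.
\]
The fluxes of these vector fields at infinity are $0$ and $-8\pi^2$. Therefore
\begin{equation}
\label{eq:step2}
I\equiv\int_{\mathcal D}\frac{\mathcal Q}{V}
=\int_S\Big(Hf^2-\frac32f^3\Big)\,,\qquad
\int_{\mathcal D}\frac{\mathcal Q}{V^2}=\int_S\big(Hf^2-f^3\big)-8\pi^2\,.
\end{equation}
Subtracting and using $V\le1$, we get $\int_Sf^3\ge16\pi^2$, that is,
$\int_S\varphi^3\ge2\pi^2$.

\textit{Step 3: the Dirichlet energy of $\varphi$.} We have
\[
4|\nabla\varphi|^2=\frac{|\nabla f-\frac12B|^2}{V}
=\frac{|\nabla f-\frac32B|^2}{V}+\dv\Big(\frac{f^2\nabla V}{V^2}\Big)\,,
\]
and hence $\int_{\mathcal D}|\nabla\varphi|^2\le\frac3{16}I+\frac14\int_Sf^3$.
Combining this with Eqs.~(\ref{eq:step1}) and (\ref{eq:step2}),
\[
\int_S\varphi^2\mathcal H
>\frac1{12}\int_SHf^2-\frac16\int_{\mathcal D}|\nabla\varphi|^2
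\ge\frac5{96}I+\frac1{12}\int_Sf^3\ge\frac23\int_S\varphi^3\,.
\]
H\"older's inequality now gives
$\|\mathcal H\|_{L^3(S)}>\frac23\|\varphi\|_{L^3(S)}\ge\frac23(2\pi^2)^{1/3}$,
which is the claim.

For the sharpness, take the solution (\ref{eq:BPST}) and the sphere of coordinate
radius $\rho$, for which $\mathcal W=|1+\rho Z'/(6Z)|$. As $\kappa\to0$ this tends
to $1-Q/[3(\rho^2+Q)]$, which approaches $2/3$ for small $\rho$.
\end{proof}

The last step works equally well with the positive part of $\mathcal H$. Thus, no
arrangement of instantons, however many and however small, brings any hypersurface
of the static slice close to being trapped.

\section{Conclusions}

In the sector (\ref{eq:ansatz}), the known static solutions are the only ones. In
particular, the question raised in Ref.~\cite{COR} has a negative answer in static
equilibrium: an instanton cannot be added to the Schwarzschild--Tangherlini black
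hole, nor to any of its charged non-extremal relatives. The instanton hair of the
extremal black holes does not survive at any non-zero temperature, and the
non-self-dual Yang--Mills fields of flat space have no static gravitating
counterparts.

The reason can be read off Eqs.~(\ref{eq:uv}). If the Chern--Simons coupling of
the Yang--Mills field were multiplied by a factor $\xi$, the source $|\F^-|^2$ of
$u_0$ would become $\frac12(1+\xi)|\F^-|^2+\frac12(1-\xi)|\F^+|^2$. Supergravity
has the largest $\xi$ for which this is non-negative. At that value a self-dual
field is compatible with $u_0\equiv1$, but a non-degenerate horizon is not.

Our results concern the two-derivative theory, and they do not cover solutions
with rotation, Abelian magnetic fields, non-Abelian electric fields or
$\ell\ne0$. Regular supersymmetric solutions are known beyond the static sector
\cite{ETZ,KimLee,OR}. Whether a rotating non-extremal black hole can hold an
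instanton in equilibrium remains open.

\appendix

\section{The theory}
\label{app:theory}

The ST$[2,n]$ models have $C_{0xy}=\frac16\eta_{xy}$ with
$\eta=\mathrm{diag}(+,-,\dots,-)$. We take $n=3+\dim G$ and gauge $G$ in the last
$\dim G$ directions, without Fayet--Iliopoulos terms. The bosonic action is given
in Appendix~A of Ref.~\cite{COR} for $G=\mathrm{SU}(2)$, and it has the same form
for any compact $G$. For $\ell=0$, in mostly plus signature, it is
\begin{equation}
\label{eq:action}
\begin{split}
16\pi G_N\,S={}&\int d^5x\sqrt{-g_{(5)}}\,\Big\{R
-\tfrac12\sum_i\big(|d\log X_i|^2+X_i^{-2}|F_i|^2\big)
-\tfrac12X_0|\F|^2\Big\}\\
&+\int A_0\wedge\big(F_1\wedge F_2-\tfrac12\langle\F\wedge\F\rangle\big)\,.
\end{split}
\end{equation}
Here $F_i=dA_i$, $\langle\cdot,\cdot\rangle$ is a positive invariant inner product
on the Lie algebra, and $|F|^2=\frac12F_{\mu\nu}F^{\mu\nu}$ for any 2-form. The
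sign of the last line is a choice of orientation. In terms of the fields of
Ref.~\cite{COR},
\begin{equation}
\begin{gathered}
X_0=e^{-\phi}k^{2/3}\,,\qquad X_1=k^{-4/3}\,,\qquad X_2=e^{\phi}k^{2/3}\,,\\
\sqrt3\,(A_0,A_1,A_2)=\big(A^0,\tfrac12(A^1+A^2),A^1-A^2\big)\,,\qquad
\sqrt3\,\F^A=F^A\,.
\end{gathered}
\end{equation}
The rescaling $(X_i,A_i)\to c_i(X_i,A_i)$, with $c_0c_1c_2=1$, only changes the
normalization of $\langle\cdot,\cdot\rangle$. We have used it to set $X_i=1$ at
infinity.

The full action is invariant under $t\to-t$ combined with $A_i\to-A_i$ and
$\ell\to-\ell$. The configurations (\ref{eq:ansatz}) are fixed by this symmetry,
so the equations of the components that we have set to zero hold identically. The
remaining equations follow from the reduced action. Dropping a total derivative
and using
$\langle\F\wedge\F\rangle=(|\F^+|^2-|\F^-|^2)\,d{\rm vol}_\gamma$, it is
\begin{equation}
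\int d{\rm vol}_\gamma\,\Big\{R(\gamma)-\sum_i\frac{du_i\cdot dv_i}{2y_i^2}
-\tfrac12u_0|\F^+|^2-\tfrac12v_0|\F^-|^2\Big\}\,,\qquad
y_i=\tfrac12(u_i+v_i)\,.
\end{equation}
Its variations with respect to $v_i$, $u_i$, $\gamma$ and the connection give
Eqs.~(\ref{eq:uv})--(\ref{eq:YM}).

\section{The curvature identity}
\label{app:identity}

Fix $i$ and drop it from the notation. Regard $w$ as a function of $u$ and $v$.
Using $(\lambda+u)^{-1}=(1-p)/2y$ and $(\lambda+v)^{-1}=(1-\bar p)/2y$, its partial
derivatives are
\begin{equation}
\frac{w_u}{w}=-\frac{p}{4y}\,,\qquad
\frac{w_{uu}}{w}=\frac{4p-p^2}{16y^2}\,,\qquad
\frac{w_{uv}}{w}=\frac{2+p\bar p}{16y^2}\,,
\end{equation}
together with those obtained by $u\leftrightarrow v$, $p\leftrightarrow\bar p$. The
first derivatives give Eq.~(\ref{eq:dOmega}). The chain rule and
Eqs.~(\ref{eq:uv}) give
\begin{equation}
\label{eq:Deltaw}
\frac{\Delta w}{w}=\frac{4\,du\cdot dv-|p\,du-\bar p\,dv|^2}{16y^2}
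-\delta_{i0}\,\frac y4\big(p|\F^-|^2+\bar p|\F^+|^2\big)\,.
\end{equation}
For the geometric mean $\Omega=(w_0w_1w_2)^{1/3}$,
\begin{equation}
\frac{\Delta\Omega}{\Omega}=\frac13\sum_i\frac{\Delta w_i}{w_i}
-\frac19\sum_{i<j}\Big|d\log\frac{w_i}{w_j}\Big|^2\,.
\end{equation}
In four dimensions $\Omega^2R(\Omega^2\gamma)=R(\gamma)-6\Delta\Omega/\Omega$. The
Yang--Mills term in Eq.~(\ref{eq:Einstein}) is traceless, so
$R(\gamma)=\sum_idu_i\cdot dv_i/2y_i^2$. This cancels the indefinite terms
$du\cdot dv$ coming from Eq.~(\ref{eq:Deltaw}), and what remains is
Eq.~(\ref{eq:identity}).

\section{Flatness and the structure of the throats}
\label{app:flat}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
We begin with Witten's argument \cite{Witten}, in the form valid for complete
manifolds with additional ends \cite{BC}. Fix $1<\lambda\le2$, and let $\nabla$
and $\mathsf D$ be the spin connection and the Dirac operator of
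$(\hat\Sigma,\hat g_\lambda)$. For compactly supported spinors,
\[
\|\mathsf D\zeta\|^2=\int\big(|\nabla\zeta|^2+\tfrac14R|\zeta|^2\big)\,,
\]
and the inequalities of Kato and Hardy give
\begin{equation}
\label{eq:Hardy}
\int_E\frac{|\zeta|^2}{r^2}\le C\int_E|\nabla\zeta|^2\,,
\end{equation}
with $C$ independent of $\lambda$. By the Poincar\'e inequality, the completion
$\mathbb H$ of these spinors in the norm $\|\mathsf D\zeta\|$ is a space of
$H^1_{\rm loc}$ spinors, on which Eq.~(\ref{eq:Hardy}) still holds.

Let $\psi_0$ be supported in $E$ and equal to a constant spinor $\psi_\infty$ for
large $r$. Then $\nabla\psi_0\in L^2$, with a bound independent of $\lambda$.
Choose $\psi_\lambda\in\psi_0+\mathbb H$ minimizing $\|\mathsf D\psi_\lambda\|$.
The spinor $\mathsf D\psi_\lambda$ is then square-integrable and harmonic. As the
metric is complete and $R\ge0$, it is parallel. As the volume is infinite, it
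vanishes. Witten's identity, which extends by continuity to $\psi_0+\mathbb H$,
and Eq.~(\ref{eq:mass}) now give
\begin{equation}
\int_{\hat\Sigma}\big(|\nabla\psi_\lambda|^2+\tfrac14R|\psi_\lambda|^2\big)
=\frac14\,\frac{\lambda-1}{\lambda+1}\,\mathfrak m(g)\,|\psi_\infty|^2\,.
\end{equation}

We restrict to the first copy of $\Sigma$ and let $\lambda\to1$, identifying the
spinor bundles of the conformal metrics $g_\lambda$ isometrically. By
Lemma~\ref{lem:max}, $g_\lambda\to g_1$ smoothly on compact sets and uniformly on
$E$. We have $\|\nabla\psi_\lambda\|\to0$, and by Eq.~(\ref{eq:Hardy}) the spinors
$(\psi_\lambda-\psi_0)/r$ are bounded in $L^2(E)$. The Poincar\'e inequality,
applied to $|\psi_\lambda|$ on compact connected sets that overlap $E$, shows that
$\psi_\lambda$ is bounded in $H^1_{\rm loc}(\Sigma)$. A subsequence converges
weakly to a spinor $\psi$ which is parallel for $g_1$ and satisfies
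$(\psi-\psi_0)/r\in L^2(E)$.

Do this for a basis of constant spinors $\psi_\infty$. The resulting parallel
spinors are linearly independent, because $1/r\notin L^2(E)$. They trivialize the
spinor bundle, so $g_1$ is flat and has trivial holonomy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:points}]
By Lemma~\ref{lem:flat}, $\gamma$ has a global parallel orthonormal coframe
$\theta^m$, and these 1-forms are closed. On a throat, (c) implies that
$\gamma=Ng$ is bounded by a constant times $e^{-cs}$ times a product metric. Any
loop can be pushed down the throat until it is arbitrarily short, so the periods
of the $\theta^m$ vanish there and $\theta^m=dx^m$. The map $x$ is a local
isometry from the throat to $\mathbb{R}^4$. The diameter of $\{s\ge L\}$ tends to
zero as $L\to\infty$, so $x$ has a limit as $s\to\infty$, which we take to be $0$.

The set $x^{-1}(0)$ is discrete, so we can choose $L$ such that
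$\varepsilon\equiv\min_{s=L}|x|>0$. The map $x$ is a proper local diffeomorphism
from $\{s>L,\ 0<|x|<\varepsilon\}$ to the punctured ball of radius $\varepsilon$.
It is therefore a covering and, since the punctured 4-ball is simply connected,
each component is mapped isometrically onto it. For large $L'$, the connected set
$\{s>L'\}\setminus x^{-1}(0)$ lies in a single component $\mathcal B$.

No point of $\{s>L'\}$ is mapped to $0$. Otherwise, the image of a small
neighborhood of that point would contain the images of points far down the throat,
against the injectivity of $x$ on $\mathcal B$. Next, for any $L''>L'$, the
punctured ball $\mathcal B\cap\{|x|<\min_{s=L''}|x|\}$ is connected, avoids
$\{s=L''\}$ and contains points with arbitrarily large $s$. So it lies in
$\{s>L''\}$. The throat thus ends at the puncture of $\mathcal B$, and it can be
closed smoothly by adding one point.

Doing this for all the throats, we obtain a complete flat manifold with an
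asymptotically flat end. It has Euclidean volume growth, so it is $\mathbb{R}^4$.
\end{proof}

\end{document}
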